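\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eop}{\hfill$\square$\bigskip}

\begin{document}

\title[Ground states of spin networks]{Ground states of classical spin networks:
Complete criteria for coplanarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest energy configurations (LECs) of a classical Heisenberg polygon are
collinear or coplanar for all values of its couplings. We determine all networks
of ferromagnetic (FM) and antiferromagnetic (AFM) bonds that behave in this way.
A network has a collinear or coplanar LEC for all bond strengths if and only if
it cannot be reduced to one of five explicit clusters of six spins by flipping
spins, deleting sites or bonds, and contracting bonds. This classification
contains the known one for graphs without prescribed signs. A second criterion
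identifies the networks in which every LEC is collinear or coplanar. Their LEC is
unique up to rotations and reflections and is governed by one Lagrange parameter
per frustrated cycle. For both classes, and hence for polygons with arbitrary
couplings, we also prove that the magnetization has no jump at any non-zero
field. Several examples illustrate the criteria.
\end{abstract}

\vspace{2pc}
\noindent{\it Keywords}: classical spin systems, frustration, coplanar ground
states, signed graphs

\section{Introduction}\label{Intro}
Magnetic molecules with large local spins are often beyond the reach of exact
diagonalization, and their analysis then starts from the classical Heisenberg
model \cite{Bani18,Schn19}. A basic question is whether the lowest energy
configuration (LEC) is collinear, coplanar or spatial \cite{Schm03,Schm17a}.
Exchange paths and their signs are usually better known than their strengths. It
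is therefore useful to know what follows from the arrangement of ferromagnetic
(FM) and antiferromagnetic (AFM) bonds alone.

Florek, Schmidt and Ja\'sniewicz-Pacer \cite{FSJ} settled the case of a single
ring. They proved that its LEC is collinear or coplanar for arbitrary couplings,
described it by one Lagrange parameter and located the boundaries of the collinear
phases. They also noted that these results extend to polygons connected in a
tree-like manner.

Further results exist in semidefinite optimization, where collinear and coplanar
LECs appear as optimal solutions of rank one and two. E.-Nagy, Laurent and
Varvitsiotis \cite{ELV} characterized, by two excluded minors, the graphs that
have such a solution for all couplings \emph{of arbitrary sign}. Their condition
takes no account of frustration and fails, for instance, for a large piece of the
square lattice. For prescribed signs, Tanigawa \cite{Tani16} obtained solutions of
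rank at most two when two signed minors are excluded. The same minors occur in the
work of Gerards \cite{Gera94} and of Arav \etal \cite{Arav16}. This condition is
sufficient but not necessary, as the AFM tetrahedron shows. Ranks for particular
graphs, including cycles and the pentagonal wheel, are studied in
\cite{Hong21,Bhar26}.

Here we give a necessary and sufficient condition for arbitrary graphs and signs.
\Sref{Net} defines the systems, and \sref{Gen} collects some general properties of
their LECs. Our main result, Theorem~\ref{TWeak} in \sref{Weak}, states that
exactly five clusters obstruct the existence of a collinear or coplanar LEC. Its
proof takes the theorem of Tanigawa as an input. The new part is the analysis of
the networks which that theorem leaves open.

In \sref{Strong} we determine when \emph{every} LEC is collinear or coplanar,
which is the exact range of validity of Theorem~1 of \cite{FSJ}. This result is
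closer to the nullity bounds of \cite{Arav16} and to the uniqueness criteria for
matrix completions in \cite{Tani16}, and it involves the same minors. A magnetic
field is added in \sref{Field}. Examples follow in \sref{Ex} and a summary in
\sref{Sum}. The longer proofs are collected in the appendix.

\section{Classical spin networks}\label{Net}
A \emph{pattern}~$G$ is a graph with $N$ sites whose bonds are labelled FM or
AFM. It is \emph{simple} if it has no parallel bonds. The sites carry unit vectors
$\bi{s}_\mu\in\mathbb{R}^3$, and the energy is
\begin{equation}\label{En}
  E(\bi{s})=\sum_{e=\mu\nu}\alpha_e\,\bi{s}_\mu\cdot\bi{s}_\nu ,
\end{equation}
with $\alpha_e<0$ on FM bonds and $\alpha_e>0$ on AFM bonds. The strengths
$|\alpha_e|$ are arbitrary. A configuration is called \emph{flat} if it is
collinear or coplanar, and \emph{spatial} otherwise. The pattern is
\begin{itemize}
\item \emph{weakly flat} if for all strengths some LEC is flat,
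\item \emph{strongly flat} if for all strengths every LEC is flat.
\end{itemize}
By compactness, the couplings that admit a flat LEC form a closed set. Hence a
weakly flat pattern also has a flat LEC when some strengths vanish.

A cycle is \emph{frustrated} if it has an odd number of AFM bonds \cite{Toul77}.
Frustration is additive modulo~2 under symmetric differences of cycles. A
\emph{spin flip} reverses one spin and the signs of its bonds, and preserves the
energy. Two labellings of a graph are related by flips iff they have the same
frustrated cycles \cite{Zasl82}. We identify such patterns.

A \emph{minor} of~$G$ is obtained by flips, by deleting bonds or sites, and by
\emph{contracting} FM bonds, i.e., merging their end sites and discarding loops.
Deletion and contraction correspond to very weak and very strong bonds. Any bond
can be contracted after a suitable flip.

To \emph{subdivide} a bond means to replace it by a path with the same number of
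AFM bonds modulo~2. An \emph{ear} on a bond is a new site joined to both of its
ends. The ear is frustrated if the resulting triangle is. We write $\mathcal{T}$
for the AFM tetrahedron with corners $a,b,c,d$, all four triangles of which are
frustrated. The following patterns with six sites will be central.
\begin{itemize}
\item[$\mathcal{O}_1$:] A frustrated triangle $abc$ with a frustrated ear on each
  bond.
\item[$\mathcal{O}_2$:] An unfrustrated triangle $abc$ with a frustrated ear on
  each bond.
\item[$\mathcal{O}_3$:] $\mathcal{T}$ with $ab$ subdivided by a site~$x$ and $ac$
  subdivided by a site~$y$.
\item[$\mathcal{O}_4$:] $\mathcal{T}$ with $ab$ subdivided by~$x$ and a frustrated
  ear~$y$ on~$ac$.
\item[$\mathcal{O}_5$:] $\mathcal{T}$ with $ab$ subdivided into the path $axyb$
  and an extra bond~$xc$ such that the triangle $axc$ is frustrated.
\end{itemize}
The last one is the AFM pentagonal wheel with hub~$c$ and one spoke removed.
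Standard notions and theorems of graph theory are used as in \cite{Dies}. In
particular, a \emph{block} is a maximal connected subgraph without a cut vertex.

\section{General properties of the LEC}\label{Gen}
As an auxiliary device we admit spins in $\mathbb{R}^D$ with arbitrary~$D$. A
minimizer of \eref{En} over all dimensions will be called an \emph{absolute} LEC.
It exists because $D=N$ suffices. Two configurations have the \emph{mixture}
\begin{equation}\label{Mix}
  \left(\sqrt{1-\lambda}\,\bi{s}_\mu,\ \sqrt{\lambda}\,\bi{s}'_\mu\right),
  \qquad 0\le\lambda\le1,
\end{equation}
whose scalar products are affine in~$\lambda$. A minimizer in any dimension is
stationary, i.e.,
\begin{equation}\label{SSE}
  \sum_\nu\Omega_{\mu\nu}\,\bi{s}_\nu=\mathbf{0}\qquad\mbox{for all }\mu .
\end{equation}
Here $\Omega_{\mu\nu}$ is the total coupling between $\mu\ne\nu$, and
$\Omega_{\mu\mu}=\kappa_\mu$ is the Lagrange parameter of the constraint
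$|\bi{s}_\mu|=1$. The following fact is known, cf.\ \cite{Jour10,Schm17a}.

\begin{prop}\label{PCert}
A solution of \eref{SSE} with positive semidefinite~$\Omega$ is an absolute LEC.
Conversely, if a minimizer in $\mathbb{R}^D$ does not span $\mathbb{R}^D$, then
$\Omega\ge0$. In particular, every flat LEC is absolute.
\end{prop}

\noindent\textbf{Proof.}~By \eref{SSE}, every configuration $\bi{t}$ satisfies
\[
  E(\bi{t})-E(\bi{s})=\frac12\sum_{\mu,\nu}\Omega_{\mu\nu}\,
  \bi{t}_\mu\cdot\bi{t}_\nu ,
\]
which gives the first claim. For the second, let $\bi{n}$ be a unit vector
orthogonal to all spins, let $u\in\mathbb{R}^N$, and put
$\bi{t}_\mu=(1-\epsilon^2u_\mu^2)^{1/2}\bi{s}_\mu+\epsilon u_\mu\bi{n}$. The
difference then equals $\frac12\epsilon^2u^{\sf T}\Omega u+O(\epsilon^4)$.\eop

It follows that all LECs of a weakly flat pattern are absolute. The next
statements are known for graphs without signs \cite{ELV}. Part~(iii) rests on rank
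bounds of Pataki \cite{Pata98} and Tsirelson \cite{Tsir87}.

\begin{prop}\label{PBasic}\mbox{~}
\begin{enumerate}
\item Every minor of a weakly flat pattern is weakly flat.
\item The union of two weakly flat patterns with at most one common site is
  weakly flat.
\item Every pattern with $N\le5$, and every pattern on the complete bipartite
  graph $K_{3,3}$, is weakly flat.
\end{enumerate}
\end{prop}

We define the \emph{misfit} $\psi_e\in[0,\pi]$ of a bond $e=\mu\nu$ by
$\alpha_e\,\bi{s}_\mu\cdot\bi{s}_\nu=-|\alpha_e|\cos\psi_e$, so that
\begin{equation}\label{EnPsi}
  E=-\sum_e|\alpha_e|\cos\psi_e .
\end{equation}
Go around a frustrated cycle~$C$ and reverse all subsequent spins whenever an AFM
bond is crossed. This gives a path of great-circle arcs, of lengths~$\psi_e$, from
a spin to its antipode. Hence, in any dimension,
\begin{equation}\label{Cyc}
  \sum_{e\in C}\psi_e\ge\pi\qquad\mbox{for every frustrated cycle }C,
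\end{equation}
and equality forces the path to be half a great circle. Let $\mathcal{P}$ be the
polytope of all families $\psi_e\in[0,\pi]$ satisfying \eref{Cyc}. Further, let
$\mathcal{D}$ be the pattern with three sites in which each pair is joined by one
FM and one AFM bond. In graph theory $\mathcal{T}$ and $\mathcal{D}$ are called
odd-$K_4$ and odd-$K_3^2$. We quote the following result.

\begin{prop}[Tanigawa \cite{Tani16}]\label{PTani}
Let $G$ have neither $\mathcal{T}$ nor $\mathcal{D}$ as a minor. Then for every
$\psi\in\mathcal{P}$ there is a flat configuration in which each bond~$e$ has
misfit at most~$\psi_e$.
\end{prop}

This is the feasibility criterion of \cite{Tani16} for the signed completion
problem, combined with the rank bound proved there. Applied to the misfits of an
LEC, it shows that such a pattern is weakly flat.

\section{Weakly flat patterns}\label{Weak}

\begin{theor}\label{TWeak}
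A pattern is weakly flat if and only if none of
$\mathcal{O}_1,\ldots,\mathcal{O}_5$ is a minor of it. If one of them is a minor,
then all LECs are spatial for a non-empty open set of strengths.
\end{theor}

We first check that the five patterns are obstructions.

\begin{prop}\label{PFive}
Each $\mathcal{O}_i$ has strengths for which $\bi{s}_a,\bi{s}_b,\bi{s}_c$ are
orthonormal in every LEC.
\end{prop}

\noindent\textbf{Proof.}~Write $\bi{a}$ for $\bi{s}_a$, and so on. Consider
$\frac12(|\bi{L}_1|^2+|\bi{L}_2|^2+|\bi{L}_3|^2)$ with the linear forms of
\tref{Forms}. Expanding the squares gives a constant plus an energy \eref{En} with
the indicated pattern. The terms $\bi{a}\cdot\bi{b}$ cancel in the last three rows,
$\bi{a}\cdot\bi{c}$ cancels for $\mathcal{O}_3$, and $\bi{b}\cdot\bi{x}$ cancels
for $\mathcal{O}_5$.

\begin{table}[tb]
\caption{\label{Forms}Linear forms defining couplings with only spatial LECs.}
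\begin{center}
\begin{tabular}{@{}llll}
\hline
 & $\bi{L}_1$ & $\bi{L}_2$ & $\bi{L}_3$\\
\hline
$\mathcal{O}_1$ & $\bi{b}+\bi{c}+\sqrt2\,\bi{d}$
  & $\bi{a}+\bi{b}+\sqrt2\,\bi{x}$ & $\bi{a}+\bi{c}+\sqrt2\,\bi{y}$\\
$\mathcal{O}_2$ & $\bi{b}-\bi{c}+\sqrt2\,\bi{d}$
  & $\bi{a}+\bi{b}+\sqrt2\,\bi{x}$ & $\bi{a}+\bi{c}+\sqrt2\,\bi{y}$\\
$\mathcal{O}_3$ & $\bi{a}+\bi{b}+\bi{c}+\sqrt3\,\bi{d}$
  & $\bi{a}-\bi{b}+\sqrt2\,\bi{x}$ & $\bi{a}-\bi{c}+\sqrt2\,\bi{y}$\\
$\mathcal{O}_4$ & $\bi{a}+\bi{b}+\bi{c}+\sqrt3\,\bi{d}$
  & $\bi{a}-\bi{b}+\sqrt2\,\bi{x}$ & $\bi{a}+\bi{c}+\sqrt2\,\bi{y}$\\
$\mathcal{O}_5$ & $\bi{a}+\bi{b}+2\bi{c}+\sqrt6\,\bi{d}$
  & $\bi{a}-\bi{b}+\bi{c}+\sqrt3\,\bi{x}$
  & $\bi{x}+\sqrt3\,\bi{b}+\sqrt6\,\bi{y}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Put $u=\bi{a}\cdot\bi{b}$, $v=\bi{a}\cdot\bi{c}$ and $w=\bi{b}\cdot\bi{c}$. The
equations $\bi{L}_1=\bi{L}_2=\bi{L}_3=\mathbf{0}$ determine
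$\bi{d},\bi{x},\bi{y}$. These are unit vectors iff
\[
\begin{array}{ll}
  w=u=v=0 & \mbox{for }\mathcal{O}_1,\mathcal{O}_2,\\
  u+v+w=u=v=0 & \mbox{for }\mathcal{O}_3,\mathcal{O}_4,\\
  u+2v+2w=u-v+w=u+w=0\qquad & \mbox{for }\mathcal{O}_5 .
\end{array}
\]
Each system has the single solution $u=v=w=0$. So the sum of squares attains the
value zero, and does so only for orthonormal $\bi{a},\bi{b},\bi{c}$.\eop

For the converse we have to treat the patterns not covered by
Proposition~\ref{PTani}. Those containing $\mathcal{D}$ cause no separate
difficulty.

\begin{prop}\label{PD}
A simple pattern with the minor $\mathcal{D}$ has one of the minors $\mathcal{T}$,
$\mathcal{O}_1$, $\mathcal{O}_2$.
\end{prop}

Patterns containing $\mathcal{T}$, on the other hand, can be weakly flat. A
\emph{joint} is a partition of the sites into sets $A\ni a,b$ and $B\ni c,d$ such
that the bonds between $A$ and~$B$ are exactly the four bonds $ac,ad,bc,bd$. Let
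$G_A$ consist of the part of~$G$ inside~$A$ together with a frustrated triangle of
three new bonds on $a$, $b$ and a new site. Define $G_B$ analogously. The signs on
these triangles may be chosen in any frustrated way.

\begin{prop}\label{PJoint}
If $G$ has a joint for which $G_A$ and $G_B$ are weakly flat, then $G$ is weakly
flat.
\end{prop}

This is a signed counterpart of the bound in \cite{ELV} for strong products of a
tree with a single bond. The key step is that, apart from small cases, joints are
the only way in which $\mathcal{T}$ can occur.

\begin{prop}\label{PStruct}
Let $G$ be simple and 2-connected with $N\ge6$. Assume that it has the minor
$\mathcal{T}$ but none of the minors $\mathcal{O}_i$. Then its graph is $K_{3,3}$,
or it has a joint for which $G_A$ and $G_B$ can be chosen as minors of~$G$.
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{TWeak}.}~A pattern with a minor
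$\mathcal{O}_i$ is not weakly flat, by Propositions \ref{PBasic}(i)
and~\ref{PFive}. The strengths without a flat LEC form an open set, see
\sref{Net}.

Conversely, let $G$ have no such minor. We use induction on~$N$. For given
strengths, parallel bonds add up to a single bond or cancel, so it suffices to
treat simple patterns. By Proposition~\ref{PBasic} we may assume that $G$ is
2-connected, that $N\ge6$, and that its graph is not $K_{3,3}$. If $\mathcal{T}$
is not a minor, then neither is~$\mathcal{D}$ by Proposition~\ref{PD}, and
Proposition~\ref{PTani} applies. Otherwise Proposition~\ref{PStruct} yields a
joint. The minors $G_A$ and $G_B$ have at most $N-1$ sites and are weakly flat by
induction. Proposition~\ref{PJoint} completes the proof.\eop

None of the five patterns can be omitted. They are pairwise different and have six
sites each, while $\mathcal{O}_3$ has eight bonds and the others have nine. So we
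only have to exclude that deleting a bond produces $\mathcal{O}_3$. The graphs of
$\mathcal{O}_1$ and $\mathcal{O}_2$ contain no subdivided tetrahedron. In
$\mathcal{O}_4$ the degrees force the deletion of~$ac$, which leaves the cycle
$aycd$ unfrustrated. Finally, $\mathcal{O}_5$ has no frustrated cycle of length
four.

If signs are ignored, $\mathcal{O}_1$ and $\mathcal{O}_2$ coincide, and
$\mathcal{O}_4$ and $\mathcal{O}_5$ contain~$\mathcal{O}_3$. Thus a graph is weakly
flat for all signs iff it has neither the graph of $\mathcal{O}_1$ nor that of
$\mathcal{O}_3$ as a minor. This is the excluded-minor theorem of \cite{ELV}.

\section{Strongly flat patterns}\label{Strong}
The Lagrange parameter of a polygon \cite{FSJ} has the following generalization.

\begin{prop}\label{PBeta}
Let $G$ be simple and have none of the minors $\mathcal{T}$, $\mathcal{O}_1$,
$\mathcal{O}_2$. For every absolute LEC there are numbers $\beta_C\ge0$, one for
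each frustrated cycle, such that
\begin{equation}\label{Beta}
  |\alpha_e|\sin\psi_e=\sum_{C\ni e}\beta_C\qquad\mbox{for all bonds }e.
\end{equation}
If $\beta_C>0$, then $\sum_{e\in C}\psi_e=\pi$, and the spins of~$C$ lie in one
plane and are pairwise non-collinear.
\end{prop}

\noindent\textbf{Proof.}~By Propositions \ref{PTani} and~\ref{PD}, the misfits
minimize \eref{EnPsi} over~$\mathcal{P}$. The constraints are linear, so the
Karush--Kuhn--Tucker conditions hold:
\[
  |\alpha_e|\sin\psi_e=\sum_{C\ni e}\beta_C+\gamma_e-\gamma'_e .
\]
All multipliers are non-negative. Moreover, $\gamma_e=0$ unless $\psi_e=0$,
$\gamma'_e=0$ unless $\psi_e=\pi$, and $\beta_C=0$ unless \eref{Cyc} is an
equality. If $\psi_e=0$, it follows that $\beta_C=0$ for all $C\ni e$. Hence on a
cycle with $\beta_C>0$ all misfits are positive, and therefore also smaller
than~$\pi$. This proves \eref{Beta}. The last claim is the equality case of
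\eref{Cyc}.\eop

Cycles with $\beta_C>0$ will be called \emph{active}. By \eref{Beta}, every bond
between non-collinear spins lies on an active cycle. It remains to decide whether
different active cycles must share their plane.

\begin{theor}\label{TStrong}
A connected simple pattern is strongly flat if and only if it has none of the
minors $\mathcal{T}$, $\mathcal{O}_1$, $\mathcal{O}_2$ and at most one of its
blocks contains a frustrated cycle. In this case the LEC is unique up to $O(3)$
for all strengths.
\end{theor}

By uniqueness and compactness, the products $\bi{s}_\mu\cdot\bi{s}_\nu$ in the LEC
depend continuously on the strengths. A connected, strongly flat simple pattern
therefore has no discontinuous transition.

\section{Magnetic field}\label{Field}
Let the sites have arbitrary real moments~$m_\mu$, not all zero, and put
$\bi{M}=\sum_\mu m_\mu\bi{s}_\mu$. In a field of strength $h>0$ along the unit
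vector~$\bi{e}$ the energy is $E-h\,\bi{e}\cdot\bi{M}$. The zero-temperature
magnetization of a Heisenberg cluster can jump, as it does for the AFM icosahedron
\cite{Schr05}. We show that this requires one of the five minors. The proof uses
the fact that $|\bi{M}|^2$ has the form of a Heisenberg energy, as exploited in
\cite{Schm17d}.

\begin{theor}\label{TField}
Let $G$ be weakly flat. For each $h>0$ all LECs have the same magnetization
$M(h)=\bi{e}\cdot\bi{M}>0$, and
\begin{equation}\label{Mag}
  M(h_1)\le M(h_2)\le\frac{h_2}{h_1}\,M(h_1)\qquad\mbox{for }0<h_1<h_2 .
\end{equation}
In particular, $M(h)$ is continuous for $h>0$.
\end{theor}

\noindent\textbf{Proof.}~Take a configuration in any dimension and a unit
vector~$\bi{n}$ with $\bi{n}\cdot\bi{M}=|\bi{M}|$. Write
$\bi{s}_\mu=z_\mu\bi{n}+r_\mu\bi{t}_\mu$ with $r_\mu\ge0$ and unit vectors
$\bi{t}_\mu\perp\bi{n}$. The $\bi{t}_\mu$ interact through the couplings
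$\alpha_{\mu\nu}r_\mu r_\nu$, which vanish or have the signs of~$G$. Replace
$\bi{n}$ by~$\bi{e}$, and the $\bi{t}_\mu$ by a flat LEC for these couplings in the
plane orthogonal to~$\bi{e}$. By Proposition~\ref{PCert} this gives a state in
$\mathbb{R}^3$ with energy at most $E-h|\bi{M}|$. Hence every LEC in the field has
$\bi{e}\cdot\bi{M}=|\bi{M}|$ and minimizes $E-h|\bi{M}|$ over all dimensions.

Along a mixture \eref{Mix}, both $E$ and $|\bi{M}|^2$ are affine in~$\lambda$. A
state with $\bi{M}=\mathbf{0}$ is therefore not an LEC, because mixing it with a
magnetized state gains an energy of order~$\sqrt\lambda$. Now take LECs for
$h_1\le h_2$, with exchange energies $E_1,E_2$ and magnetizations $M_1,M_2$.
Differentiating along their mixture at the two ends gives
\[
  \frac{h_1}{2M_1}\left(M_2^2-M_1^2\right)\le E_2-E_1
  \le\frac{h_2}{2M_2}\left(M_2^2-M_1^2\right).
\]
Thus $(M_2-M_1)(h_2/M_2-h_1/M_1)\ge0$. This excludes both $M_2<M_1$ and
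$M_2>M_1h_2/h_1$. The case $h_1=h_2$ shows that $M(h)$ is well defined.\eop

\section{Examples}\label{Ex}
Several examples use the following remark. Having a site that lies on all
frustrated cycles is a property inherited by minors. Neither $\mathcal{T}$ nor any
$\mathcal{O}_i$ has it. So a pattern with such a site has none of these minors.

\subsection{A ferromagnet with a single AFM bond}
Take any connected simple FM pattern and join two non-adjacent sites $a,b$ by an
AFM bond~$\alpha_0$. All frustrated cycles contain this bond. By
Theorem~\ref{TStrong} the LEC is flat and unique.

For the fully aligned state,
\[
  u^{\sf T}\Omega u=\sum_{\mu\nu\ {\rm FM}}|\alpha_{\mu\nu}|(u_\mu-u_\nu)^2
  -\alpha_0(u_a-u_b)^2 .
\]
Regard the FM strengths as conductances, and let $R$ be the effective resistance
between $a$ and~$b$. By the Dirichlet principle, $\Omega\ge0$ iff
$\alpha_0\le1/R$, cf.\ \cite{Zela14}. By Proposition~\ref{PCert}, this is exactly
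the range in which the LEC is aligned.

Let $\alpha_{\rm cut}$ be the least total strength of a set of FM bonds separating
$a$ from~$b$ in the ferromagnet. For $\alpha_0\le\alpha_{\rm cut}$ no collinear
state is lower in energy than the aligned one. So the LEC is coplanar and not
collinear for $1/R<\alpha_0\le\alpha_{\rm cut}$. For a polygon, $R$ is the sum of
the inverse FM strengths and $\alpha_{\rm cut}$ is the smallest FM strength, and we
recover Theorem~2 of \cite{FSJ}.

\subsection{Sawtooth chains}
Consider a chain with a frustrated ear on every bond. If the chain is open and has
at least two triangles, its blocks are these triangles. It is then weakly but not
strongly flat. If it is closed to a ring of at least three triangles, as in the
molecule Fe$_{10}$Gd$_{10}$ \cite{Bani18}, it has the minor $\mathcal{O}_1$
or~$\mathcal{O}_2$. Suitable strengths then make all LECs spatial.

\subsection{Two coupled antiferromagnets}
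Take two rectangular pieces of the AFM square lattice, a bond $ab$ in the first and
a bond $cd$ in the second. Add the AFM bonds $ac,ad,bc,bd$, which form a joint. All
frustrated cycles of $G_A$ pass through~$a$, and those of $G_B$ pass through~$c$.
By Theorem~\ref{TWeak} and Proposition~\ref{PJoint} the system is weakly flat, and
so it has no magnetization jump. It contains $\mathcal{T}$, and for large pieces
its graph contains both unsigned obstructions. Thus neither \cite{Tani16} nor
\cite{ELV} applies to it.

\section{Summary}\label{Sum}
Whether frustration can force a classical Heisenberg network out of a plane is
decided by five clusters of six spins. If none of them occurs as a minor, a
collinear or coplanar LEC exists for all strengths, and the magnetization is
continuous at non-zero fields. If one of them occurs, all LECs are spatial for an
open set of strengths.

The stronger property of polygons, that every LEC is flat, requires in addition the
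absence of the frustrated tetrahedron and of a second frustrated block. Under
exactly these conditions it extends to all connected simple networks, together with
the uniqueness of the LEC. The single Lagrange parameter of a polygon is then
replaced by one parameter for each frustrated cycle.

\appendix
\section{Proofs}

\subsection{Proposition \ref{PBasic}}
(i) Flips preserve flatness, and deletions amount to vanishing strengths. Let $G'$
arise by contracting the FM bond $\mu\nu$, and fix couplings on~$G'$ with minimal
energy~$E'$. Use the same couplings on~$G$, with strength $n$ on the contracted
bond and zero on bonds parallel to it. Let $E_0$ be the energy of the remaining
bonds. A flat LEC of~$G$ satisfies
\[
  E_0(\bi{s})+n(1-\bi{s}_\mu\cdot\bi{s}_\nu)\le E' .
\]
Any limit point for $n\to\infty$ is flat and has $\bi{s}_\mu=\bi{s}_\nu$ and
$E_0\le E'$. It is therefore an LEC of~$G'$.

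(ii) Rotate flat LECs of the two parts into a common plane so that they agree at
the common site.

(iii) Let $\bi{s}$ be an absolute LEC whose span $\mathbb{R}^r$ has minimal
dimension. Suppose that a symmetric matrix $Q\ne0$ satisfies
$\bi{s}_\mu^{\sf T}Q\bi{s}_\mu=0$ for all~$\mu$. Then the vectors
$(1+tQ)^{1/2}\bi{s}_\mu$ have unit length as long as $1+tQ\ge0$. Their energy is
affine in~$t$ and minimal at $t=0$, hence constant. At an end point of the
admissible interval the dimension drops, a contradiction. So the matrices
$\bi{s}_\mu\bi{s}_\mu^{\sf T}$ span a space of dimension $r(r+1)/2$. For $N\le5$
this gives $r\le2$.

For a bipartite graph with parts $V_1,V_2$, equation \eref{SSE} yields
\[
  \sum_{\mu\in V_1}\kappa_\mu\bi{s}_\mu\bi{s}_\mu^{\sf T}
  =-\sum_{\mu\in V_1,\,\nu\in V_2}\Omega_{\mu\nu}\bi{s}_\mu\bi{s}_\nu^{\sf T}
  =\sum_{\nu\in V_2}\kappa_\nu\bi{s}_\nu\bi{s}_\nu^{\sf T}.
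\]
This linear relation is non-trivial since $\sum_\mu\kappa_\mu=-2E>0$. For
$K_{3,3}$ we therefore again have $r(r+1)/2\le5$.

\subsection{Proposition \ref{PD}}
After flips, $G$ contains disjoint FM trees $T_1,T_2,T_3$, each pair of which is
joined by an FM and an AFM bond. Let $P_{ij}$ be the path in~$T_i$, possibly a
single site, between the ends of the two bonds leading to~$T_j$. These bonds form
a frustrated cycle $C_{ij}$ with $P_{ij}$ and $P_{ji}$. Its length is at least
three because $G$ is simple.

Suppose that the two paths in some tree, say $T_1$, share a bond~$ab$. Contract all
other bonds of the trees, so that $T_2$ and $T_3$ become sites $c$ and~$d$. The
triangles $abc$ and $abd$ are frustrated. Of the two bonds $cd$, keep the one that
makes $acd$ frustrated. Then $bcd$ is frustrated too, and we obtain~$\mathcal{T}$.

Otherwise the two paths in each~$T_i$ share at most one site. If they are disjoint,
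contract the path in $T_i$ that connects them. Now any two of the three cycles meet
in exactly one site, and these three sites are distinct. Contract each cycle to a
triangle while keeping these sites distinct. The result is $\mathcal{O}_1$
or~$\mathcal{O}_2$.

\subsection{Proposition \ref{PJoint}}
Let $F(\xi)$ be the minimal energy of the bonds inside~$A$, over all dimensions,
subject to $\bi{s}_a\cdot\bi{s}_b=\xi$. By \eref{Mix}, $F$ is convex on $[-1,1]$.
We claim that this minimum is always attained by a flat configuration.

The claim is invariant under flips. So we may assume that in the added triangle of
$G_A$ the bond $ab$ is AFM with strength~$k$, and that the other two bonds are FM
with strength~$J$. After minimizing over the new spin, the triangle contributes
the strictly convex function
\[
  f(\xi)=k\xi-J\sqrt{2+2\xi}.
\]
Fix $\xi_0\in(-1,1)$ and a subgradient $g$ of~$F$ at~$\xi_0$. Choose $J$ so large
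that $k:=J/\sqrt{2+2\xi_0}-g$ is positive. Then $\xi_0$ is the only minimizer of
$F+f$. The pattern $G_A$ has a flat LEC, which is absolute. This LEC must have
$\bi{s}_a\cdot\bi{s}_b=\xi_0$ and attain $F(\xi_0)$. For $\xi_0=\pm1$ take a limit
point of these flat configurations and use
$\limsup_{\xi\to\pm1}F(\xi)\le F(\pm1)$, which holds by convexity. This proves the
claim. It holds likewise for~$B$.

Now let $\bi{s}$ be an LEC of~$G$. By the claim there are configurations $\bi{p}$
on~$A$ and $\bi{q}$ on~$B$, both in $\mathbb{R}^2$, with
$\bi{p}_a\cdot\bi{p}_b=\bi{s}_a\cdot\bi{s}_b$ and
$\bi{q}_c\cdot\bi{q}_d=\bi{s}_c\cdot\bi{s}_d$, whose internal energies do not
exceed those of~$\bi{s}$. Choose linear isometries
$U,V\colon\mathbb{R}^2\to\mathbb{R}^3$ with $U\bi{p}_\mu=\bi{s}_\mu$ for
$\mu=a,b$ and $V\bi{q}_\nu=\bi{s}_\nu$ for $\nu=c,d$. In the state $\bi{s}$ the
four connecting bonds have the energy $\ell(U^{\sf T}V)$, where
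\[
  \ell(Y)=\sum_{\mu=a,b}\ \sum_{\nu=c,d}\alpha_{\mu\nu}\,\bi{p}_\mu\cdot Y\bi{q}_\nu .
\]
The singular values of $U^{\sf T}V$ are at most one, so this matrix is a convex
combination of elements of $O(2)$. Since $\ell$ is linear, some $Y\in O(2)$
satisfies $\ell(Y)\le\ell(U^{\sf T}V)$. Then $\bi{p}$ and $Y\bi{q}$ together form
a flat LEC of~$G$.

\subsection{Proposition \ref{PStruct}}
We first list some small extensions of the tetrahedron.

\begin{lemma}\label{LExt}
Each of the following patterns has a minor $\mathcal{O}_i$, whatever the signs of
the added bonds.
\begin{itemize}
\item[(a)] $\mathcal{T}$ in which each of two adjacent bonds is subdivided or
  carries an ear.
\item[(b)] $\mathcal{T}$ with $ab$ subdivided by~$x$, and a new site~$r$ joined
  to~$c$ and to one of $a,x,b$.
\item[(c)] $\mathcal{T}$ with $ab$ subdivided into $axyb$, and the bond~$xc$.
\item[(d)] $\mathcal{T}$ with $ab$ subdivided by~$x$ and $cd$ by~$y$, and the
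  bond~$xc$.
\item[(e)] $\mathcal{T}$ with $ab$ subdivided by~$x$, the bond~$xc$, and a new
  site~$r$ joined to two of the five other sites.
\item[(f)] $\mathcal{T}$ with $ab$ subdivided by~$x$ and $cd$ by~$y$, the
  bond~$xy$, and one more bond between non-adjacent sites.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}~We use the following \emph{rerouting}. In a subdivision
of~$\mathcal{T}$, add a path from an inner site $x$ of the subdivided bond $ab$
to~$c$. It splits the frustrated cycle through $a,b,c$ into two cycles, exactly one
of which is unfrustrated. Suppose that this is the cycle through~$a$. By additivity
of frustration, deleting $ac$ then leaves a subdivision of~$\mathcal{T}$ with
corners $x,b,c,d$, in which $a$ subdivides~$xd$. If $x$ is the only site between
$a$ and~$b$, we can always arrange this by exchanging the names $a$ and~$b$.

(a) An unfrustrated ear becomes a subdivision when its base is deleted. So we have
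$\mathcal{O}_3$, or $\mathcal{O}_4$, or frustrated ears on $ab$ and~$ac$. In the
last case delete~$ad$. Then $d$ is a frustrated ear on~$bc$, which
gives~$\mathcal{O}_1$.

(b) If $r$ is joined to $a$ or~$b$, use~(a). Otherwise reroute along $xrc$. Then
$xc$ and $xd$ are subdivided, which gives~$\mathcal{O}_3$.

(c) If $axc$ is frustrated, this is~$\mathcal{O}_5$. Otherwise reroute. Then $xd$
and $xb$ are subdivided, which gives~$\mathcal{O}_3$.

(d) After rerouting, $xd$ and $cd$ are subdivided, which gives~$\mathcal{O}_3$.

(e) We may assume that $axc$ is unfrustrated. Part~(b) applies if the partition
$\{a,x,b\},\{c,d\}$ separates the two neighbours of~$r$. After rerouting, it also
applies if $\{x,a,d\},\{b,c\}$ separates them. The only remaining possibility is
that $r$ is an ear on~$ax$. If this ear is unfrustrated, delete $ax$ and use~(c)
with $a$ and $b$ exchanged. If it is frustrated, delete~$bd$. Then $r,b,d$ are
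frustrated ears on the triangle $axc$, which gives~$\mathcal{O}_2$.

(f) If the last bond is $xc$, $xd$, $ya$ or~$yb$, use~(d). By symmetry it remains
to consider the bond~$ab$. Suppose first that the triangle $axb$ is unfrustrated.
Then the new bond can replace the path $axb$ in the subdivision
of~$\mathcal{T}$. The site $x$ is joined to $a$ and~$y$, so (b) applies with $ab$
and $cd$ exchanged.

Suppose now that $axb$ is frustrated, so that the triangle $abc$ is not. The cycles
$yxac$ and $yxad$ differ by the frustrated cycle $acyd$. Hence one of them, say
$yxad$, is frustrated. The cycle $ydabc$ is the sum of $acyd$ and $abc$ and is
frustrated as well. Deleting $ac$ and $bd$ therefore leaves a subdivision
of~$\mathcal{T}$ with corners $a,b,x,y$, in which $d$ subdivides $ya$ and $c$
subdivides~$yb$. This is~$\mathcal{O}_3$.\eop

Let $G$ be as in the proposition, so that none of (a)--(f) is a minor of it. All
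sites of $\mathcal{T}$ have degree three, and therefore $G$ contains a
subdivision~$H$ of~$\mathcal{T}$. Choose $H$ with as many sites as possible. Let
$P$ and $Q$ be its paths from $a$ to~$b$ and from $c$ to~$d$. We show that either
the graph of $G$ is $K_{3,3}$ or, for a suitable naming of the corners,
\begin{equation}\label{Sep}
  ac,\ ad,\ bc,\ bd\mbox{ are bonds of }H\mbox{ whose removal separates }P
  \mbox{ from }Q\mbox{ in }G.
\end{equation}

\paragraph{Case 1: $H$ has at least five sites.}
We may assume that $P$ has an inner site. By~(a), the four bonds in \eref{Sep} are
not subdivided. Suppose that \eref{Sep} fails, and take a shortest path from $P$
to~$Q$ avoiding these bonds. It meets $H$ only in its ends. If it had an inner
site, we could contract it and~$P$ to length two, and $Q$ to length one, and
obtain~(b). So it is a single bond $xy$ with $x\in P$ and $y\in Q$.

As $G$ is simple, $x$ and $y$ are not both corners. Exchanging $P$ and $Q$ if
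necessary, let $x$ be an inner site of~$P$. If $P$ had a second inner site,
contracting $P$ to length three and $Q$ to length one would give~(c). Hence
$P=axb$.

Suppose that $G$ has a site outside~$H$. By 2-connectivity this site lies on a path
that has two distinct ends in~$H$ and is otherwise outside~$H$. Contract this path
to length two and $Q$ to length one, keeping the two ends distinct. This gives~(e),
which is impossible.

So $H$ contains all $N\ge6$ sites, and $Q$ has an inner site. By~(d), $y$ is not a
corner, and by~(c) it is the only inner site of~$Q$. The graph of $H$ together
with $xy$ is now $K_{3,3}$, with parts $\{a,b,y\}$ and $\{c,d,x\}$. By~(f) there
is no further bond.

\paragraph{Case 2: $H$ has four sites.}
Any path that joins two corners through sites outside~$H$ forms a frustrated cycle
with the bond between these corners. Otherwise it could replace that bond and
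enlarge~$H$.

Every component of $G-H$ is adjacent to at least two corners and can be contracted
to an ear on any pair of them. Suppose that there are several components. By~(a),
two such pairs from different components never share exactly one corner. Hence each
component is adjacent to exactly two corners, and these pairs are equal or
disjoint. This gives \eref{Sep}. The same conclusion holds if there is a single
component adjacent to only two corners.

There remains a single component~$K$ adjacent to at least three corners. It has at
least two sites. As $G$ is 2-connected, no site meets all bonds between $K$
and~$H$. By K\"onig's theorem two of these bonds, say $ua$ and~$vb$, are disjoint.
Contract a spanning tree of~$K$ to a single bond~$uv$. A third corner, say~$c$, is
then adjacent to $u$ or~$v$, and by symmetry we may take it to be~$u$. The paths
$auc$, $auvb$ and $cuvb$ come from paths in~$G$, so they form frustrated cycles
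with $ac$, $ab$ and~$cb$. Thus $a,b,c,u$ are the corners of a subdivision
of~$\mathcal{T}$ in which $v$ subdivides~$ub$. The site $d$ is an ear on the
adjacent bond~$ab$. This is~(a), a contradiction.
\medskip

Finally, assume \eref{Sep}. Remove the four bonds, let $A$ be the set of sites
still connected to~$P$, and let $B$ be the rest. This is a joint. To obtain $G_A$
from~$G$, contract $Q$ to a bond $cd$ and delete the remainder of~$B$. Then delete
$bc$ and contract~$bd$. The frustrated triangle $acd$ becomes the required triangle
on $a,b,c$. The minor $G_B$ is obtained in the same way.

\subsection{Theorem \ref{TStrong}}
Blocks can be rotated independently and then matched at the cut vertices. Hence a
configuration is an LEC iff it is an LEC on every block.
\medskip

\noindent 1\@. \textsl{If-part and uniqueness}\\
On an unfrustrated block all misfits of an LEC vanish, so one spin determines all
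others. We may therefore assume that $G$ is 2-connected. It is weakly flat and, by
Proposition~\ref{PD}, has no minor~$\mathcal{D}$. We show that every absolute LEC
$\bi{s}$ is flat.

If no cycle is active, $\bi{s}$ is collinear by \eref{Beta}. Otherwise let $C$ be
an active cycle with plane~$\Pi$, and let $W$ be the set of sites whose spins lie
in~$\Pi$. Suppose that $G-W$ has a component~$K$. By 2-connectivity $K$ has at
least two neighbours in~$W$. By Menger's theorem there are two disjoint paths,
possibly of length zero, from $C$ to this set of neighbours. Stop them at the first
neighbours $u_1,u_2$ they reach. The paths then avoid~$K$.

A bond from $u_i$ to~$K$ joins non-collinear spins, so it lies on an active
cycle~$C_i$. The plane $\Pi_i$ of~$C_i$ meets $\Pi$ in the line spanned by
$\bi{s}_{u_i}$. No other spin of~$C_i$ lies on this line. Hence the path
$P_i=C_i-u_i$ avoids~$W$ and is contained in~$K$.

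We claim that $P_1\cup P_2$ contains no frustrated cycle. If the two paths share at
most one site, their union is a forest. Otherwise $\Pi_1=\Pi_2$, because two common
spins span both planes, and consequently $\bi{s}_{u_1}=\pm\bi{s}_{u_2}$. Let
$\bi{n}\in\Pi_1$ be a unit vector orthogonal to~$\bi{s}_{u_1}$. The half great
circle associated with~$C_i$ runs from $\bi{s}_{u_i}$ to $-\bi{s}_{u_i}$, so its
inner points have $\bi{n}$-components of one sign. It follows that a bond $\mu\nu$
of $P_i$ is AFM iff $\bi{n}\cdot\bi{s}_\mu$ and $\bi{n}\cdot\bi{s}_\nu$ have
opposite signs. This proves the claim.

Extend a spanning forest of $P_1\cup P_2$ to a spanning tree of~$K$, and make this
tree FM by flips. By the claim, all bonds of $P_1$ and $P_2$ are then FM. Contract
the tree. Since $C_i$ is frustrated, the resulting site is joined to~$u_i$ by an FM
and an AFM bond. Contracting the two Menger paths and all but two suitable bonds
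of~$C$ joins $u_1$ and $u_2$ in the same way. We obtain the minor~$\mathcal{D}$, a
contradiction. So $\bi{s}$ is flat.

Now let $\bi{s}$ and $\bi{s}'$ be LECs. Their mixture
$\bi{p}_\mu=(\bi{s}_\mu,\bi{s}'_\mu)/\sqrt2$ is an absolute LEC and hence flat. The
quadratic form $(\bi{y},\bi{y}')\mapsto|\bi{y}|^2-|\bi{y}'|^2$ vanishes at
every~$\bi{p}_\mu$. If the $\bi{p}_\mu$ span a plane, an active cycle provides
three pairwise non-collinear ones among them. So, whether their span is a line or a
plane, the form vanishes on all of it. By polarization,
$\bi{s}_\mu\cdot\bi{s}_\nu=\bi{s}'_\mu\cdot\bi{s}'_\nu$ for all $\mu,\nu$. This is
uniqueness up to $O(3)$.
\medskip

\noindent 2\@. \textsl{Only-if-part}\\
The minors $\mathcal{O}_1$ and $\mathcal{O}_2$ are excluded by
Theorem~\ref{TWeak}.

Suppose that two blocks contain frustrated cycles. On a frustrated cycle of length
$n\ge3$ with unit strengths, equal misfits give the energy $-n\cos(\pi/n)$. This is
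below the collinear minimum $2-n$. Give one such cycle in each of the two blocks
unit strengths, and give all other bonds sufficiently small ones. Then an LEC is
non-collinear on both blocks. If it is flat, take a cut vertex between the two
blocks and rotate one side by $\pi/2$ about the spin at that vertex. This produces
a spatial LEC.

Finally, suppose that $\mathcal{T}$ is a minor. After flips, $G$ contains four
disjoint FM trees, with bond set~$I_1$, that are joined pairwise by a set $I_2$ of
six AFM bonds. Let $I_3$ be the set of remaining bonds and $\sigma_e=\pm1$ the
signs of their couplings. For a Gram matrix $X$ of $N$ unit vectors in any
dimension, write $X_e=X_{\mu\nu}$ for $e=\mu\nu$ and define
\[
  \Phi_n(X)=n\sum_{I_1}(1-X_e)
  +\sum_{I_2}\left[X_e+\left(X_e+\frac13\right)^2\right]
  +\frac1n\sum_{I_3}\sigma_eX_e .
\]
Let $X^{(n)}$ be a minimizer. Placing the four trees at the vertices of a regular
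tetrahedron shows that $\Phi_n(X^{(n)})\le-2+O(1/n)$. A limit point $X$ therefore
has $X_e=1$ on~$I_1$, and so describes four unit vectors on the trees. Any four unit
vectors satisfy $\sum_{I_2}X_e\ge-2$. Hence $X_e=-1/3$ on~$I_2$, and $X$ has rank
at least three.

For large $n$, the matrix $X^{(n)}$ thus has rank at least three, and
$1+2(X^{(n)}_e+1/3)>0$ on~$I_2$. The set of Gram matrices is convex, so $X^{(n)}$
also minimizes the linearization of $\Phi_n$ at~$X^{(n)}$. Up to a constant, this
linearization is an energy \eref{En} with non-zero couplings $\alpha_e$ of the
prescribed signs. We have found an absolute LEC $\bi{p}$ of dimension at least
three. By Proposition~\ref{PCert}, applied in a larger space, its matrix $\Omega$
is positive semidefinite.

It remains to bring this state to three dimensions. Choose a linear map $L$ to
$\mathbb{R}^3$ such that the vectors $L\bi{p}_\mu$ are non-zero and span
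$\mathbb{R}^3$, as a generic map does. Put $\rho_\mu=|L\bi{p}_\mu|$. The spatial
configuration $L\bi{p}_\mu/\rho_\mu$ solves \eref{SSE} with the positive
semidefinite matrix $(\rho_\mu\rho_\nu\Omega_{\mu\nu})$. By
Proposition~\ref{PCert} it is an LEC for the couplings
$\rho_\mu\rho_\nu\alpha_{\mu\nu}$. Hence $G$ is not strongly flat.

\end{document}
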